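\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.3em}
\title[A short proof of the failure of bounded $\bar\partial$-solvability]{A short proof of the failure of bounded $\bar\partial$-solvability on domains of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\raggedbottom
\begin{abstract}
We give a short proof of Du's theorem that bounded $\db$-solvability fails on certain bounded pseudoconvex domains in $\C^n$, $n\ge3$, with real-analytic boundary and maximal D'Angelo $1$-type $16$. One elementary formula provides both the smooth forms whose solutions have large norm and the continuous form that has no bounded solution. The formula regularizes a pole at a scale that depends holomorphically on the normal variable. It requires neither a cutoff function nor an infinite series.
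\end{abstract}
\maketitle

\section{Introduction}
The sup-norm problem for the Cauchy--Riemann equations is to decide on which bounded pseudoconvex domains $D\subset\C^n$ one can solve
\begin{equation}\label{eq:estimate}
\db g=f\quad\text{with}\quad\|g\|_{L^\infty(D)}\le C_D\|f\|_{L^\infty(D)}
\end{equation}
for all bounded $\db$-closed $(0,1)$-forms $f$. Du~\cite{Du} recently showed that a real-analytic boundary of finite type is not enough when $n\ge3$. The purpose of this note is to derive that theorem from a single explicit formula.

The problem has a positive answer on strongly pseudoconvex domains~\cite{GrauertLieb,Henkin,Kerzman}, on smooth pseudoconvex domains of finite type in $\C^2$~\cite{FeffermanKohn,Range}, and on smooth convex domains of finite type~\cite{DFF,Cumenge}. Smoothly bounded counterexamples of infinite type are due to Sibony~\cite{Sibony} in $\C^3$ and to Berndtsson~\cite{Berndtsson} in $\C^2$. Sibony raised the case of real-analytic boundaries, which Du's theorem settles for $n\ge3$. To our knowledge, \cite{Du} contains the only earlier proof. Its appendix discusses the published assertions that the theorem contradicts.

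Write $\nu(h)$ for the lowest total degree in the Taylor series at $0\in\C$ of a real-analytic germ $h$, scalar or vector valued, with $\nu(0)=+\infty$. If $\rho$ is a real-analytic defining function of a hypersurface $M$, the D'Angelo $1$-type~\cite{DAngelo} at $p\in M$ is
\[
\Delta_1(M,p)=\sup_\gamma\frac{\nu(\rho\circ\gamma)}{\nu(\gamma-p)},
\]
where $\gamma$ runs through the nonconstant holomorphic germs $(\C,0)\to(\C^n,p)$.

In coordinates $(u,v,w,\zeta)\in\C^3\times\C^{n-3}$, Du's domains are
\begin{equation}\label{eq:domain}
\Omega_n\coloneqq\bigl\{|w|^2+|u^4-v^5|^2+|v|^{16}+|\zeta|^2<1\bigr\},\qquad n\ge3.
\end{equation}
The norm of a form is the Euclidean norm of its coefficients, and $\db g=f$ is understood in the sense of distributions. Membership in $C^\infty(\overline\Omega_n)$ means smoothness on a neighborhood of $\overline\Omega_n$.

\begin{theorem}[Du]\label{thm:main}
Let $n\ge3$ and $p_*\coloneqq(0,0,1,0)$.
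\begin{enumerate}
\item The set $\Omega_n$ is bounded, connected, and pseudoconvex, and $\partial\Omega_n$ is a smooth real-analytic hypersurface. One has $\Delta_1(\partial\Omega_n,p)\le16$ for all $p\in\partial\Omega_n$, with equality at $p_*$.
\item For each integer $k\ge2$ there is $V_k\in C^\infty(\overline\Omega_n)$ such that the $\db$-closed form $f_k\coloneqq\db V_k$ satisfies $\|f_k\|_{L^\infty(\Omega_n)}\le3$, whereas
\[
\|g\|_{L^\infty(\Omega_n)}\ge\tfrac16k^{1/320}
\]
whenever $g\in L^\infty(\Omega_n)$ and $\db g=f_k$.
\item Some $(0,1)$-form $f$ is continuous on $\overline\Omega_n$, is real analytic and $\db$-closed in $\Omega_n$, and is not equal to $\db g$ for any $g\in L^\infty(\Omega_n)$.
\end{enumerate}
\end{theorem}
This statement contains \cite[Theorem~1.1]{Du}, where (ii) is obtained for $k\ge2^{134}$ and the form in (iii) is $C^\infty$ in the interior.

We keep Du's obstruction. The quotient $u^3/v$ restricts to $t^{11}$ on the curve $(u,v)=(t^5,t^4)$, no holomorphic function of $(u,v)$ can produce that power, and $\Omega_n$ contains large pieces of this curve near $p_*$. Following Sibony, Du cuts off the pole at a fixed scale $|v|^2\approx k^{-1/5}$, and then multiplies by $w^k$ to damp the error away from $|w|=1$. This treats one scale at a time. Part (iii) therefore takes a second construction in \cite{Du}, a lacunary series modeled on \cite{Berndtsson}. Its convergence has to be checked with all derivatives, and the lower bound has to be proved again for the sum.

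We treat all scales at once. The expression $\bar v/(|v|^2+\sigma)$ with $\sigma>0$ is a standard regularization of $1/v$ in residue theory; see, for example, \cite{Samuelsson}. Unlike a cutoff, it is holomorphic in $\sigma$ for $\re\sigma>0$. We may thus take $\sigma=(1-w)^{1/5}$, so that the scale shrinks toward $p_*$ and yet no $d\bar w$ component appears. The form in (iii) is simply
\[
f=\db\left(\frac1{(1-w)^a}\cdot\frac{u^3\bar v}{|v|^2+(1-w)^{1/5}}\right),\qquad\frac{11}{64}<a<\frac7{40},
\]
and the forms in (ii) are translates of the same expression with $a=7/40$. A potential that is holomorphic in the normal variable and singular at one boundary point also occurs in Stein's example $\db\bigl(\bar z_2/\log(z_1-1)\bigr)$, which limits H\"older regularity on the ball; see \cite{Kerzman}.

Section~\ref{sec:smooth} proves parts (i) and (ii). In Section~\ref{sec:single}, part (iii) is read off from the estimates already obtained.

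\section{Growth of solution norms for smooth forms}\label{sec:smooth}
We begin with the geometry. The argument follows \cite[Proposition~2.1]{Du}, except that two chains of inequalities replace the case analysis for the type. Put
\[
F(u,v,w,\zeta)\coloneqq(u^4-v^5,v^8,w,\zeta),\qquad\rho\coloneqq|F|^2-1,
\]
so that $\Omega_n=\{\rho<0\}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
On $\Omega_n$ we have $|v|,|w|,|\zeta|<1$ and $|u|^4<2$. At any fixed point, $|F(s^5u,s^4v,sw,s\zeta)|^2$ is a polynomial in $s\ge0$ with nonnegative coefficients and no constant term. It is nondecreasing, so each point of $\Omega_n$ is joined to $0$ within $\Omega_n$. Where $\rho=0$, its derivative at $s=1$ is positive, so $d\rho\ne0$. Thus $\rho$ is a real-analytic defining function. It is plurisubharmonic, and hence $\Omega_n$ is pseudoconvex.

For a holomorphic germ $h$, write $\mu(h)\coloneqq\nu(h-h(0))$. If $h$ is scalar, then $\mu(h^j)$ equals $j\mu(h)$ when $h(0)=0$ and $\mu(h)$ otherwise, so $\mu(h^j)/j$ is nonincreasing in $j\ge1$. Let $\gamma=(u,v,w,\zeta)$ be a nonconstant holomorphic germ with $\gamma(0)\in\partial\Omega_n$, and let $m\coloneqq\mu(F\circ\gamma)$. Then
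\begin{align*}
\mu(v)&\ge\tfrac15\mu(v^5)\ge\tfrac18\mu(v^8)\ge\tfrac18m,\\
\mu(u)&\ge\tfrac14\mu(u^4)\ge\tfrac14\min\{\mu(u^4-v^5),\mu(v^5)\}\ge\tfrac5{32}m\ge\tfrac18m.
\end{align*}
Since also $\mu(w),\mu(\zeta)\ge m$, we get $m\le8\mu(\gamma)<\infty$. If $F\circ\gamma=\sum_jc_jt^j$, the monomial $t^m\bar t^m$ occurs in $\rho\circ\gamma$ with coefficient $|c_m|^2\ne0$. Hence $\nu(\rho\circ\gamma)\le2m\le16\mu(\gamma)$. Equality holds for the curve $(t^5,t^4,1,0)$ through $p_*$, along which $\rho=|t|^{64}$.
\end{proof}

Now fix $0\le a\le1$ and $\eps\ge0$, and put $\tau\coloneqq1+\eps-w$. The half-space $U_\eps\coloneqq\{\re\tau>0\}\subset\C^n$ contains $\Omega_n$. We use principal powers of $\tau$ on $U_\eps$. Then $\re\tau^{1/5}>0$, so the function
\begin{equation}\label{eq:V}
V_{a,\eps}\coloneqq\frac{\tau^{-a}u^3\bar v}{|v|^2+\tau^{1/5}}
\end{equation}
is real analytic on $U_\eps$. It is holomorphic in every variable except $v$, and
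\begin{equation}\label{eq:f}
f_{a,\eps}\coloneqq\db V_{a,\eps}=\frac{\tau^{1/5-a}u^3}{(|v|^2+\tau^{1/5})^2}\,d\bar v.
\end{equation}

\begin{proposition}\label{prop:bounds}
The form \eqref{eq:f} has the following two properties.
\begin{enumerate}
\item On $\overline\Omega_n\cap U_\eps$,
\begin{equation}\label{eq:upper}
|f_{a,\eps}|\le3|\tau|^{7/40-a}.
\end{equation}
\item If $g\in L^\infty(\Omega_n)$ and $\db g=f_{a,\eps}$, then for every $\delta\in(0,1)$ with $\delta\ge\eps$,
\begin{equation}\label{eq:lower}
\|g\|_{L^\infty(\Omega_n)}\ge\tfrac16\delta^{11/64-a}.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $N\coloneqq\bigl||v|^2+\tau^{1/5}\bigr|$. Because $\re\tau^{1/5}>0$, both $|v|^2$ and $|\tau|^{1/5}$ are at most $N$. By \eqref{eq:domain}, we have $|u^4-v^5|^2\le1-|w|^2\le2(1-|w|)\le2|\tau|$, so
\[
|u|^4\le|v|^5+(2|\tau|)^{1/2}\le3N^{5/2}.
\]
Thus $|u|^3/N^2\le3N^{-1/8}\le3|\tau|^{-1/40}$, and \eqref{eq:f} gives \eqref{eq:upper}.

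(ii) By Weyl's lemma, a locally integrable function annihilated by $\db$ agrees almost everywhere with a holomorphic function. We may therefore assume that $g=V_{a,\eps}+H$ with $H$ holomorphic on $\Omega_n$. Then $g$ is continuous, so $|g|\le\|g\|_{L^\infty(\Omega_n)}$ at every point.

Let $r\coloneqq\delta^{1/64}$ and $\Psi(t)\coloneqq(t^5,t^4,1-\delta,0)$. Since $(1-\delta)^2+\delta<1$, the map $\Psi$ sends the closed disc $|t|\le r$ into $\Omega_n$. Along $\Psi$ we have $0<\tau=\delta+\eps\le2\delta$, and hence $\tau^{1/5}\le2\delta^{1/8}=2r^8$. On the circle $|t|=r$ we have $|v|^2=r^8$ and $u^3\bar v=r^8t^{11}$, so there
\[
V_{a,\eps}(\Psi(t))=\lambda t^{11},\qquad\lambda\coloneqq\frac{\tau^{-a}r^8}{r^8+\tau^{1/5}}\ge\frac{(2\delta)^{-a}}3\ge\frac{\delta^{-a}}6.
\]
The function $\lambda t^{11}+H(\Psi(t))$ is holomorphic near the closed disc and equals $g\circ\Psi$ on the circle. Its Taylor coefficient of degree $11$ is $\lambda$. Indeed, $H\circ\Psi$ involves only the powers $t^{5i+4j}$ with integers $i,j\ge0$, and none of $11$, $6$, $1$ is divisible by $4$. Cauchy's inequality now gives $\lambda r^{11}\le\|g\|_{L^\infty(\Omega_n)}$, which implies \eqref{eq:lower}.
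\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $a=7/40$, $\eps=\delta=1/k$, and $V_k\coloneqq V_{a,\eps}$. This function is smooth on the neighborhood $U_{1/k}$ of $\overline\Omega_n$. Since $\frac7{40}-\frac{11}{64}=\frac1{320}$, the two required inequalities are \eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

\section{A continuous form without bounded solutions}\label{sec:single}
The same form, with an exponent strictly between $11/64$ and $7/40$, completes the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Fix $a\in(\frac{11}{64},\frac7{40})$ and let $f\coloneqq f_{a,0}$, which is real analytic and $\db$-closed on $U_0=\{\re w<1\}$. By \eqref{eq:domain}, the only point of $\overline\Omega_n$ outside $U_0$ is $p_*$. Since $a<7/40$, \eqref{eq:upper} shows that $f$ becomes continuous on $\overline\Omega_n$ when we set $f(p_*)=0$. Since $a>11/64$, the right side of \eqref{eq:lower} tends to infinity as $\delta\to0$. Hence no $g\in L^\infty(\Omega_n)$ satisfies $\db g=f$.
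\end{proof}

\section*{AI Use Disclosure}
The proof and the text of this note were produced by an AI system.

\end{document}
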